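\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathscr F}}
\def\HH{{\mathcal H}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of the Nonlinear Stochastic Wave Equation]
{Singularities of the Nonlinear Stochastic Wave Equation:\\ Propagation and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear stochastic wave equation, singularities, law of the iterated logarithm, time change, wavelets}
\subjclass[2020]{60H15, 60G17}

\begin{abstract}
We prove that singularities exist and propagate along characteristics for the one-dimensional nonlinear stochastic wave equation with spatially colored noise. This answers a question of Lee and Xiao. The characteristic must be chosen without knowledge of the future noise. Without this restriction, we show for nondegenerate equations that the sets of singular times on characteristics are exactly the $G_\delta$ sets. In two or more spatial dimensions, singularities of the linear equation do not propagate along any line.
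\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the nonlinear stochastic wave equation
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2 u - \partial_x^2 u = \sigma(u)\dot W + b(u), \quad t \ge 0,\ x \in \R,\\
u(0,x) = u_0(x), \quad \partial_t u(0,x) = v_0(x).
\end{cases}
\end{equation}
Here $\sigma$ and $b$ are Lipschitz, $u_0$ is bounded and Lipschitz, $v_0$ is bounded and measurable, and $\dot W$ is a centered Gaussian noise with covariance
\begin{equation}\label{Eq:Riesz}
\E[\dot W(t,x)\dot W(s,y)] = \delta_0(t-s)|x-y|^{-\beta}
\end{equation}
for some $0<\beta<1$. We also allow $\beta=1$, by which we mean space-time white noise. We write $H=1-\beta/2$.

At a fixed point, the increments of $u$ obey a law of the iterated logarithm (LIL). A singularity is a random point at which they are of a larger order. To be precise, label the characteristic line $x+t=z$ by $z$, and define the increment across it at time $t$ by
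\[
D_h(t,z) = u\Big(t+\frac h2,\, z-t+\frac h2\Big) - u(t,z-t).
\]
We call $t$ a \emph{singular time} of the characteristic $z$ if
\[
L(t,z) := \limsup_{h\to0+}\frac{|D_h(t,z)|}{\sqrt{2h^{2H}\log\log(1/h)}} = \infty.
\]
The characteristics $x-t=z$ are handled by reflection.

Such exceptional points were found for Brownian motion by Orey and Taylor \cite{OT74}. Walsh \cite{W82, W} discovered that they propagate in the Brownian sheet and in the linear wave equation with white noise. Carmona and Nualart \cite{CN88} treated the nonlinear equation with white noise, using strong martingales and a time change of semimartingales. Blath and Martin \cite{BM08} studied the semi-fractional Brownian sheet, and Chen and Lee \cite{CL25} recently treated the damped Klein--Gordon equation with additive white noise.

The work closest to ours is that of Lee and Xiao \cite{LX22}, who considered \eqref{SWE} with $0<\beta<1$, $\sigma=1$ and $b=u_0=v_0=0$. Their main theorem provides a singular characteristic that is determined by the noise up to a fixed time, and shows that singularities propagate on every characteristic determined in this way. They observed that the martingale properties used in \cite{CN88} fail for colored noise, and they left the nonlinear equation open. One obstacle is that $D_h(t,z)$ cannot be linearized by freezing $\sigma(u)$ at a point; see Huang and Khoshnevisan \cite{HK16}. Local linearization is known for mixed second-order increments over small rectangles (see \cite{HOO23, LW26} and the references there), but propagation concerns first-order increments along a whole line.

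In this article we solve the nonlinear problem, and we determine what remains true when the characteristic is unrestricted. The results are the following.
\begin{itemize}
\item[(i)] Singularities exist unless the solution is deterministic. They propagate forever on any characteristic that is determined by the noise up to a stopping time (Theorem \ref{Thm:sing}).
\item[(ii)] The measurability hypothesis cannot be removed. Under a mild nondegeneracy condition, almost surely, a subset of $(0,\infty)$ is the set of singular times of some characteristic if and only if it is a $G_\delta$ set. Each such set occurs for a set of $z$ of Hausdorff dimension one. We also identify all possible functions $L(\cdot,z)$ (Theorem \ref{Thm:all}).
\item[(iii)] The same holds for the normalizations below the uniform modulus $\sqrt{h^{2H}\log(1/h)}$. Singularities that reach the uniform modulus do propagate on every characteristic, forward and backward, for a length of time that we find exactly (Theorem \ref{Thm:fast}).
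\item[(iv)] For the linear equation in $d\ge2$ spatial dimensions, almost surely every line meets the singular set in a set of length zero (Theorem \ref{Thm:high}). The case $d=2$ was also proposed in \cite{LX22}.
\end{itemize}
As far as we know, (ii) and (iii) are new even for additive white noise.

The one-dimensional results rest on a strong approximation. Give each characteristic the clock
\begin{equation}\label{Eq:A}
A(t,z) = \frac{c_\beta}{4}\int_0^t \sigma(u(s,z-s))^2\,ds,
\end{equation}
where $c_\beta = 2/((2-\beta)(1-\beta))$ for $\beta<1$ and $c_1=1$. We construct a single Gaussian field $Y$, Brownian in its first variable and fractional Brownian in its second, such that
\[
D_h(t,z) = Y(A(t,z),z+h) - Y(A(t,z),z) + O(h^{H+\beta/7})
\]
for all $(t,z)$ simultaneously. To do so we freeze $\sigma(u)$ along a characteristic in each wavelet coefficient of the noise. This produces exactly orthogonal martingales, to which Knight's theorem applies.

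Section 2 proves the approximation, and Section 3 deduces a simultaneous LIL. In Section 4 we construct lines on which $Y$ has prescribed oscillations. The main theorems are stated and proved in Section 5, and Section 6 treats higher dimensions.

Two problems remain open. Our method needs the noise to be white in time, so it does not cover the temporally correlated multiplicative noise mentioned in \cite{LX22}. For $d\ge2$ we treat only the linear equation.

\section{Approximation by a Time-Changed Gaussian Field}

Let $\HH$ be the completion of the real Schwartz space under the inner product
\[
\langle f,g\rangle_\HH = \iint f(y)|y-y'|^{-\beta}g(y')\,dy\,dy',
\]
with $\HH=L^2(\R)$ if $\beta=1$. Then $\|{\bf 1}_{(z,z+h]}\|_\HH^2 = c_\beta h^{2H}$. Let $(\F_t)$ be the usual augmentation of the filtration of the noise, and write $\|\cdot\|_p$ for the norm of $L^p(\P)$. With $\Delta(t,x) = \{(s,y): 0\le s\le t,\ |x-y|\le t-s\}$, the mild form of \eqref{SWE} is
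\begin{equation}\label{Eq:mild}
u(t,x) = \frac{u_0(x+t)+u_0(x-t)}2 + \frac12\int_{x-t}^{x+t}v_0(y)\,dy
+ \frac12\int_{\Delta(t,x)}\big[\sigma(u)\,W(ds\,dy) + b(u)\,ds\,dy\big].
\end{equation}
It has a unique solution, and $\|u(t,x)\|_p$ is bounded on $[0,T]\times\R$ for all $T,p<\infty$; see \cite{W, D99, DQ11}. For predictable $\Phi$ and $p\ge2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{Eq:BDG}
\Big\|\int_0^t\!\int_\R \Phi(s,y)\,W(ds\,dy)\Big\|_p^2 \le C_p\int_0^t \big\|\,\|\Phi(s,\cdot)\|_p\big\|_\HH^2\,ds.
\end{equation}
Applying this to the symmetric difference of two cones, we get
\begin{equation}\label{Eq:Holder}
\|u(t,x)-u(t',x')\|_p \le C\min\{1,\ |t-t'|+|x-x'|\}^H, \qquad t,t'\le T.
\end{equation}
We use the locally H\"older continuous version of $u$. Constants $C$ may change from line to line, and in pathwise estimates they may be random.

We next recall the wavelet expansion of fractional Brownian motion of Meyer, Sellan and Taqqu \cite{MST99}. A suitable multiple $J$ of the Fourier multiplier $|\xi|^{1/2-H}$ is an isometry of $\HH$ onto $L^2(\R)$. Let $\psi$ be Meyer's wavelet. It is real, $\hat\psi\in C_c^\infty(\R\setminus\{0\})$, and the functions $\psi_{jk}=2^{j/2}\psi(2^j\cdot-k)$, $j,k\in\Z$, form an orthonormal basis of $L^2(\R)$. Hence the Schwartz functions $e_{jk}=J^{-1}\psi_{jk}$ form an orthonormal basis of $\HH$. Let $\Psi$ be the Schwartz function with $\Psi'=c_\beta^{-1/2}J\psi$. It is real analytic and not constant. Since $\langle {\bf 1}_{(z,z+h]},e_{jk}\rangle_\HH=\int_z^{z+h}J\psi_{jk}$, we have
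\begin{equation}\label{Eq:expand}
c_\beta^{-1/2}{\bf 1}_{(z,z+h]} = \sum_{j,k}c_{jk}(z,h)e_{jk}, \qquad
c_{jk}(z,h) = 2^{-jH}\big[\Psi(2^j(z+h)-k)-\Psi(2^jz-k)\big].
\end{equation}
For $0\le\eps\le1$,
\begin{equation}\label{Eq:sumk}
\sum_k|c_{jk}(z,h)|(1+|2^jz-k|)^\eps \le C2^{-jH}\min\{2^jh,(2^jh)^\eps\}.
\end{equation}
This follows from the rapid decay of $\Psi'$ if $2^jh\le1$, and by estimating the two values of $\Psi$ separately otherwise.

Given independent standard Brownian motions $B_{jk}$, $j,k\in\Z$, define
\begin{equation}\label{Eq:Y}
Y(a,z) = \sum_{j,k}2^{-jH}\big[\Psi(2^jz-k)-\Psi(-k)\big]B_{jk}(a), \qquad a\ge0,\ z\in\R.
\end{equation}
We control this series with the seminorm
\[
\|f\|_* = \sup_{0\le a<a'}\frac{|f(a)-f(a')|}{|a-a'|^{1/3}(1+a+a')}, \qquad \eta_{jk}=\|B_{jk}\|_*.
\]
By scaling, the $\frac13$-H\"older constant of $B_{jk}$ on $[0,2^n]$ has mean $C2^{n/6}$. So $\eta_{jk}$ is finite, and Fernique's theorem gives
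\begin{equation}\label{Eq:tail}
\P(\eta_{jk}>x)\le Ce^{-cx^2}.
\end{equation}
By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{Eq:eta}
\eta_{jk}\le C\sqrt{\log(2+|j|+|k|)} \quad\text{for all } j,k.
\end{equation}
Hence \eqref{Eq:Y} converges absolutely and locally uniformly, and
\[
\nabla_hY(a,z) := Y(a,z+h)-Y(a,z) = \sum_{j,k}c_{jk}(z,h)B_{jk}(a).
\]
Parseval's identity in \eqref{Eq:expand} shows that
\begin{equation}\label{Eq:covY}
\E[Y(a,z)Y(a',z')] = \frac{a\wedge a'}2\big(|z|^{2H}+|z'|^{2H}-|z-z'|^{2H}\big).
\end{equation}
Thus $Y$ is a semi-fractional Brownian sheet. In particular, it is locally H\"older continuous.

\begin{proposition}\label{Prop:approx}
Let $S$ be a finite stopping time. On a product extension of the probability space there is a family of independent standard Brownian motions $B_{jk}$, independent of $\F_S$, such that the field \eqref{Eq:Y} has the following property. Almost surely, for every $T$, as $h\to0+$,
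\[
\sup_{S\le t\le T,\ |z|\le T}\big|D_h(t,z)-D_h(S,z)-\nabla_hY\big(A(t,z)-A(S,z),\,z\big)\big| = O(h^{H+\beta/7}).
\]
When $S=0$, the term $D_h(S,z)$ may be omitted.
\end{proposition}

By Fubini's theorem, a statement about $u$ alone that holds almost surely on the extension holds almost surely on the original space. The following lemma reduces the proposition to moment estimates.

\begin{lemma}\label{Lem:unif}
Let $K\subset\R^2$ be a compact rectangle, and let $R$ be a random field on $K\times[0,1]$ that is a.s.\ H\"older continuous of a fixed order $\gamma>0$. Suppose that, for some $\alpha>0$, we have $\|R(t,z,h)\|_p\le C_ph^\alpha$ for all $p\ge2$. Then $\sup_K|R(\cdot,\cdot,h)|=O(h^{\alpha'})$ a.s.\ for every $\alpha'<\alpha$.
\end{lemma}

\begin{proof}
Choose an integer $m\ge2$ with $m\gamma\ge\alpha$, and take a grid of mesh $2^{-mn}$ in $K\times[2^{-n-1},2^{-n}]$. The probability that $|R|>2^{-n\alpha'}$ somewhere on the grid is at most $C2^{3mn-np(\alpha-\alpha')}$. This is summable for large $p$. By H\"older continuity, the value of $R$ at any other point is within $C2^{-n\alpha}$ of its value at a grid point.
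\end{proof}

We also use Knight's theorem \cite[Theorems V.1.9 and V.1.10]{RY}. Let $N_1,N_2,\dots$ be continuous local martingales that start from $0$ and satisfy $\langle N_i,N_{i'}\rangle=0$ for $i\ne i'$. Let $B_i$ be $N_i$ time-changed by the inverse of $\langle N_i\rangle$, and continued after time $\langle N_i\rangle_\infty$ by an auxiliary independent Brownian motion. Then the $B_i$ are independent Brownian motions and $N_i=B_i(\langle N_i\rangle)$. The theorem is stated in \cite{RY} for finite families, and this implies the countable case.

\begin{proof}[Proof of Proposition \ref{Prop:approx}]
Put $\eps=\beta/6$, so that $\eps\le H/3$ and $H+\eps<1$. All estimates are for $t,|z|\le T$ and $h\le1$.

\emph{Step 1: Reduction to a strip.} Define, with an oriented inner integral,
\[
M(t,z) = \frac12\int_0^t\!\int_{-s}^{z-s}\sigma(u(s,y))\,W(ds\,dy).
\]
By \eqref{Eq:BDG} and Kolmogorov's criterion, $M$ has a locally H\"older continuous version. The difference of the two cones in $D_h(t,z)$ consists of the strip $\{0\le s\le t,\ z<y+s\le z+h\}$ and a triangle of duration $h/2$ and width $h$. The stochastic integral over the triangle has $L^p$ norm at most $Ch^{H+1/2}\le Ch$. The drift and the initial data also contribute at most $Ch$. By Lemma \ref{Lem:unif}, almost surely and locally uniformly in $(t,z)$,
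\begin{equation}\label{Eq:DM}
D_h(t,z) = M(t,z+h)-M(t,z)+O(h^{H+\eps}).
\end{equation}
Since $M(0,\cdot)=0$, this accounts for the last sentence of the proposition.

\emph{Step 2: Construction of $Y$.} Set
\[
\Sigma(s,z)=\tfrac12c_\beta^{1/2}\sigma(u(s,z-s)){\bf 1}_{\{s>S\}}, \qquad
A_S(t,z)=\int_0^t\Sigma(s,z)^2ds = A(t,z)-A(t\wedge S,z).
\]
The inner product of $\HH$ is translation invariant, so the processes
\[
W_{jk}(t)=\int_0^t\!\int_\R e_{jk}(y+s)\,W(ds\,dy)
\]
are independent standard $(\F_t)$-Brownian motions. With $z_{jk}=k2^{-j}$, the martingales
\[
N_{jk}(t)=\int_0^t\Sigma(s,z_{jk})\,dW_{jk}(s)
\]
are therefore pairwise orthogonal. Knight's theorem gives independent Brownian motions $B_{jk}$ such that $N_{jk}(t)=B_{jk}(A_S(t,z_{jk}))$.

Let $E\in\F_S$ have positive probability. Under $\P(\cdot\mid E)$, the processes $N_{jk}(S+\cdot)$ are orthogonal $(\F_{S+t})$-local martingales that start from $0$. Knight's construction applied to them yields the same $B_{jk}$. Thus conditioning on $E$ does not change the law of $(B_{jk})$, and this family is independent of $\F_S$.

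\emph{Step 3: The error.} Let $M_S(t,z)=M(t,z)-M(t\wedge S,z)$. Then
\[
M_S(t,z+h)-M_S(t,z)=c_\beta^{-1/2}\int_0^t\!\int_\R{\bf 1}_{(z,z+h]}(y+s)\,\Sigma(s,y+s)\,W(ds\,dy).
\]
By \eqref{Eq:BDG} and \eqref{Eq:Holder}, replacing $\Sigma(s,y+s)$ by $\Sigma(s,z)$ changes this by at most $Ch^{2H}$ in $L^p$. By \eqref{Eq:expand}, the resulting integral equals
\[
\sum_{j,k}c_{jk}(z,h)\int_0^t\Sigma(s,z)\,dW_{jk}(s).
\]
By \eqref{Eq:Holder}, both $\Sigma(s,z)-\Sigma(s,z')$ and $A_S(t,z)-A_S(t,z')$ have $L^p$ norm at most $C\min\{1,|z-z'|\}^H$, for every $z'\in\R$. Burkholder's inequality now gives
\[
\Big\|\int_0^t\Sigma(s,z)\,dW_{jk}(s)-N_{jk}(t)\Big\|_p\le C|z-z_{jk}|^\eps.
\]
Writing $a=A_S(t,z)$ and $a'=A_S(t,z_{jk})$, we also have
\[
\|N_{jk}(t)-B_{jk}(a)\|_p\le\|\eta_{jk}\|_{3p}\,\|a-a'\|_p^{1/3}\,\|1+a+a'\|_{3p}\le C|z-z_{jk}|^\eps.
\]
Let $R(t,z,h)=M_S(t,z+h)-M_S(t,z)-\nabla_hY(A_S(t,z),z)$. The preceding bounds and \eqref{Eq:sumk} yield
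\[
\|R(t,z,h)\|_p\le Ch^{2H}+C\sum_{j\in\Z}2^{-j(H+\eps)}\min\{2^jh,(2^jh)^\eps\}\le Ch^{H+\eps}.
\]
The field $R$ is locally H\"older continuous, because $M$, $A$ and $Y$ are. Lemma \ref{Lem:unif} and \eqref{Eq:DM} complete the proof.
\end{proof}

\section{Simultaneous Law of the Iterated Logarithm}

The next result extends \cite[Propositions 2.1 and 3.1]{LX22} to the nonlinear equation.

\begin{proposition}\label{Prop:LIL}
Let $S$ be a finite stopping time and $Z$ a real $\F_S$-measurable random variable. Then
\[
\P\left(\limsup_{h\to0+}\frac{|D_h(t,Z)-D_h(S,Z)|}{\sqrt{2h^{2H}\log\log(1/h)}}=\sqrt{A(t,Z)-A(S,Z)}\ \textup{ for all } t\ge S\right)=1.
\]
Moreover, for each fixed $z$, almost surely $L(t,z)=\sqrt{A(t,z)}$ for all $t\ge0$.
\end{proposition}

We will need other normalizations as well. A \emph{gauge} is a nondecreasing unbounded function $\varphi:[1,\infty)\to(0,\infty)$ such that $\varphi(x)/\sqrt x$ is nonincreasing. A gauge satisfies
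\begin{equation}\label{Eq:gauge}
\varphi(x)/\varphi(y)\le\max\{1,x/y\}^{1/2}\le(1+|x-y|)^{1/2}.
\end{equation}
Define
\[
L_\varphi(t,z)=\limsup_{h\to0+}\frac{|D_h(t,z)|}{h^H\varphi(\log_2(1/h))}, \qquad
F(t,z)=\limsup_{h\to0+}\frac{|D_h(t,z)|}{\sqrt{2h^{2H}\log(1/h)}}.
\]
Then $L=L_{\varphi_0}$ and $F=L_{\varphi_1}$ for the gauges $\varphi_0(x)=\sqrt{2\log(1+x)}$ and $\varphi_1(x)=\sqrt{2x\log2}$. We write $L^Y_\varphi$, $L^Y$ and $F^Y$ for the same quantities with $\nabla_hY(a,z)$ in place of $D_h(t,z)$. Proposition \ref{Prop:approx} with $S=0$ shows that, almost surely,
\begin{equation}\label{Eq:transfer}
L_\varphi(t,z)=L_\varphi^Y(A(t,z),z)\quad\text{for all } t\ge0,\ z\in\R \text{ and all gauges }\varphi.
\end{equation}
From now on, $w(\theta)=(1+|\theta|)^{1/4}$.

\begin{lemma}\label{Lem:sum}
Let $\varphi$ be a gauge, $z\in\R$ and $j_0\ge1$. Suppose that the numbers $x_{jk}\ge0$ satisfy
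\[
x_{jk}\le C\sqrt{\log(2+|j|+|k|)}\ \text{ for } j\le j_0, \qquad x_{jk}\le C\varphi(j)w(2^jz-k)\ \text{ for } j>j_0.
\]
Then $\sum_{j,k}|c_{jk}(z,h)|x_{jk}=O\big(h^H\varphi(\log_2(1/h))\big)$ as $h\to0+$.
\end{lemma}

\begin{proof}
For $j\le j_0$ we have $x_{jk}\le C\sqrt{\log(2+|j|)}\,w(2^jz-k)$. By \eqref{Eq:sumk}, these levels contribute $O(h)$. Put $s=\log_2(1/h)$. By \eqref{Eq:sumk} and \eqref{Eq:gauge}, the other levels contribute at most
\[
Ch^H\varphi(s)\sum_j(1+|j-s|)^{1/2}\,2^{-(j-s)H}\min\{2^{j-s},2^{(j-s)/4}\}.
\]
The sum is bounded in $s$, because $1/4<H<1$.
\end{proof}

Recall two facts about a standard fractional Brownian motion $X$ of index $H$; see \cite[Chapter 7]{MR} and \cite{KS00}. For each point $z$ and each nondegenerate compact interval $I$, almost surely,
\begin{equation}\label{Eq:fBm}
\limsup_{h\to0+}\frac{|X(z+h)-X(z)|}{\sqrt{2h^{2H}\log\log(1/h)}}=1, \qquad
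\limsup_{h\to0+}\sup_{y\in I}\frac{|X(y+h)-X(y)|}{\sqrt{2h^{2H}\log(1/h)}}=1.
\end{equation}
Let $F^X(y)$ be the upper limit of the second quotient at the single point $y$. For $n\ge2$, the set of $y$ at which this quotient exceeds $1-1/n$ for some $h<1/n$ is a.s.\ open and dense. Therefore, almost surely,
\begin{equation}\label{Eq:Baire}
F^X\le1\text{ everywhere, and } F^X=1\text{ on a dense $G_\delta$ set.}
\end{equation}

\begin{lemma}\label{Lem:Y}
\textup{(i)} For each $z$, almost surely $L^Y(a,z)=\sqrt a$ for all $a\ge0$.

\textup{(ii)} Almost surely, for every $z$, the function $a\mapsto F^Y(a,z)$ is continuous and at most $\sqrt a$. It equals $\sqrt a$ identically for all $z$ in a dense $G_\delta$ set.
\end{lemma}

\begin{proof}
Suppose that, for some gauge $\varphi$ and some $z$,
\begin{equation}\label{Eq:local}
\sup_{j\ge1,\,k\in\Z}\frac{\eta_{jk}}{\varphi(j)w(2^jz-k)}<\infty.
\end{equation}
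We have
\[
|\nabla_hY(a,z)-\nabla_hY(a',z)|\le|a-a'|^{1/3}(1+a+a')\sum_{j,k}|c_{jk}(z,h)|\eta_{jk}.
\]
So \eqref{Eq:eta} and Lemma \ref{Lem:sum} show that $L^Y_\varphi(\cdot,z)$ is finite and continuous.

For fixed $z$ and large $m$, the sum of $\P(\eta_{jk}>m\varphi_0(j)w(2^jz-k))$ over $j\ge1$ and $k\in\Z$ is finite by \eqref{Eq:tail}. Hence \eqref{Eq:local} holds a.s.\ with $\varphi=\varphi_0$. Part (i) holds for rational $a$ by \eqref{Eq:fBm}, and thus for all $a$.

By \eqref{Eq:eta}, almost surely for every $z$ there is a finite $C_z$ such that
\begin{equation}\label{Eq:eta2}
\eta_{jk}\le C_z\sqrt{j+\log(2+|2^jz-k|)}, \qquad j\ge1,\ k\in\Z.
\end{equation}
So \eqref{Eq:local} holds with $\varphi=\varphi_1$ for every $z$. Part (ii) follows by applying \eqref{Eq:Baire} to $a^{-1/2}Y(a,\cdot)$ for all rational $a>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:LIL}]
Take $Y$ from Proposition \ref{Prop:approx}. The conclusion of Lemma \ref{Lem:Y}(i) was deduced from \eqref{Eq:eta}, \eqref{Eq:local} and the LIL at rational $a$. These conditions are jointly measurable in $z$ and $(B_{jk})$. Since $Z$ is independent of $(B_{jk})$, Fubini's theorem shows that a.s.\ $L^Y(a,Z)=\sqrt a$ for all $a$. Taking $a=A(t,Z)-A(S,Z)$ proves the first assertion. The second follows from \eqref{Eq:transfer} and Lemma \ref{Lem:Y}(i).
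\end{proof}

\section{Lines with Prescribed Oscillations}

We now show that, below the uniform modulus, the oscillation of $Y$ along exceptional lines can be prescribed freely. The null set in the next result does not depend on the functions $g_n$. This will allow us to choose them in terms of the random clock $A$.

\begin{proposition}\label{Prop:univ}
Let $\varphi$ be a gauge with $\varphi(x)=o(\sqrt x)$. Almost surely, for every sequence of continuous functions $g_n:[0,\infty)\times\R\to[0,\infty)$, the set
\[
\Big\{z: L^Y_\varphi(a,z)=\limsup_{n\to\infty}g_n(a,z)\ \textup{ for all } a>0\Big\}
\]
has Hausdorff dimension one in every nonempty open interval.
\end{proposition}

We look for points $z$ near which all the $B_{jk}$ are small, except for a sparse sequence that follows prescribed paths. Keeping the coefficients small is the idea behind Kahane's slow points \cite{K} and their wavelet version by Esser and Loosveldt \cite{EL22}. The recursive definition below is of a type used in fractal percolation \cite{CCD88}.

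Let $n_1=3$ and
\[
\ell_i=\Big\lceil\sqrt{n_i(\varphi(n_i)^2+\log n_i)}\,\Big\rceil,\qquad n_{i+1}=n_i+\ell_i,\qquad m_i=n_{i+1}-\lfloor\sqrt{\ell_i}\rfloor.
\]
Then $n_i<m_i<n_{i+1}$. The assumption on $\varphi$ and \eqref{Eq:gauge} give
\begin{equation}\label{Eq:blocks}
\ell_i=o(n_i),\qquad \ell_{i+1}/\ell_i\to1,\qquad \varphi(m_i)^2+\log m_i=o(\ell_i).
\end{equation}
Let $f_1=0,f_2,f_3,\dots$ list the compactly supported, continuous, piecewise linear functions on $[0,\infty)$ that have rational nodes and values and vanish at $0$. Choose nondecreasing integers $1\le d_i\le i$ that tend to infinity so slowly that
\begin{equation}\label{Eq:d}
\varphi(m_i)^2\max_{q\le d_i}\|f_q'\|_{L^2}^2=o(\ell_i).
\end{equation}
For $j\ge1$ and $x\in\R$, let $G_j(x,q)$ be the event that
\[
\big\|B_{jk}-{\bf 1}_{\{k=2^jx\}}\varphi(j)f_q\big\|_*\le\sqrt{\varphi(j)}\,w(2^jx-k)\quad\text{whenever } |2^jx-k|\le j^2.
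\]

A \emph{cell of generation $i$} is a dyadic interval $I=[y,y+2^{-n_i}]$. Its \emph{sites} are the points
\[
x=y+3m_i^2\,l\,2^{-m_i},\qquad l=0,\dots,N_i-1,\qquad N_i=\lfloor2^{m_i-n_i}/(3m_i^2)\rfloor.
\]
The intervals $I_x=[x,x+2^{-n_{i+1}}]$ are disjoint cells of generation $i+1$ inside $I$. A site $x$ is \emph{quiet} if $G_j(x,1)$ occurs for all $n_i<j\le n_{i+1}$ with $j\ne m_i$. If $x$ is quiet and $G_{m_i}(x,q)$ occurs, we call $I_x$ a \emph{$q$-child} of $I$.

\begin{lemma}\label{Lem:tree}
There are positive integers $N_i'=2^{\ell_i-o(\ell_i)}$ and a random family of cells, called fertile, with the following properties.
\begin{enumerate}
\item[(i)] A fertile cell of generation $i$ has at least $N_i'$ fertile $q$-children for each $q\le d_i$.
\item[(ii)] Almost surely, every nonempty open interval contains a fertile cell.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eq:tail}, there are numbers $p_j\to0$ such that $\P(G_j(x,1))\ge1-p_j$ for all $x$. For large $i$, a site is therefore quiet with probability at least
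\[
\pi_i:=\prod_{n_i<j\le n_{i+1}}(1-p_j)=2^{-o(\ell_i)}.
\]
For a Brownian motion $B$ and a symmetric set $E$ of paths, the Cameron--Martin formula and Jensen's inequality give $\P(B-f\in E)\ge\exp(-\|f'\|_{L^2}^2/2)\,\P(B\in E)$. By \eqref{Eq:d}, it follows that $\P(G_{m_i}(x,q))\ge\rho_i$ for all $x$ and $q\le d_i$, where $\rho_i=2^{-o(\ell_i)}$. Put
\[
\mu_i=\tfrac18\pi_i\pi_{i+1}\rho_iN_i,\qquad N_i'=\lceil\mu_i/2\rceil.
\]
By \eqref{Eq:blocks}, $\mu_i=2^{\ell_i-o(\ell_i)}$. We consider only generations so large that these estimates hold and $\mu_i\ge8d_i$.

Declare every cell $0$-fertile. Declare a cell of generation $i$ to be $(r+1)$-fertile if, for each $q\le d_i$, at least $N_i'$ of its $q$-children are $r$-fertile. By induction, these conditions become stronger as $r$ increases. Call a cell \emph{fertile} if it is $r$-fertile for all $r$. Since a cell has finitely many sites, (i) holds. Also by induction, whether a cell $I$ of generation $i$ is $r$-fertile depends only on the $B_{jk}$ with
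\begin{equation}\label{Eq:range}
j>n_i,\qquad \operatorname{dist}(k2^{-j},I)\le j^22^{-j}.
\end{equation}
Note that $j^22^{-j}$ is decreasing for $j\ge3$.

We claim that every cell of generation $i$ is $r$-fertile with probability at least $\pi_i/4$. This is clear for $r=0$. Assume it for some $r$ and all $i$, and fix a cell $I$ of generation $i$. The proportion of its sites that are quiet lies in $[0,1]$ and has mean at least $\pi_i$. So, with probability at least $\pi_i/2$, there are at least $\pi_iN_i/2$ quiet sites. Condition on the $B_{jk}$ with $n_i<j\le n_{i+1}$ and $j\ne m_i$, and suppose that this happens.

Fix $q\le d_i$. By \eqref{Eq:range}, the event
\[
G_{m_i}(x,q)\cap\{I_x\text{ is $r$-fertile}\}
\]
involves only the $B_{jk}$ with $j=m_i$ or $j>n_{i+1}$, and with $|k2^{-j}-x|<\frac32m_i^22^{-m_i}$. As $x$ ranges over the sites, these events are thus independent of each other and of the conditioning. Each has probability at least $\rho_i\pi_{i+1}/4$. Hence the number of $r$-fertile $q$-children is conditionally a sum of independent indicators with mean at least $\mu_i$. By Chebyshev's inequality, it is less than $\mu_i/2$ with conditional probability at most $4/\mu_i$. Summing over $q$, we see that $I$ is $(r+1)$-fertile with probability at least $(\pi_i/2)(1-4d_i/\mu_i)\ge\pi_i/4$. This proves the claim.

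Letting $r\to\infty$, we find that a cell of generation $i$ is fertile with probability at least $\pi_i/4=2^{-o(n_i)}$. For large $i$, a given open interval contains at least $c2^{n_i}/n_i^2$ such cells at mutual distances greater than $2n_i^22^{-n_i}$. By \eqref{Eq:range}, they are fertile independently. The probability that none is fertile tends to $0$. Applying this to the intervals with rational endpoints proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:univ}]
Fix a sample point at which \eqref{Eq:eta} and Lemma \ref{Lem:tree}(ii) hold. The rest of the argument is deterministic. Let $(g_n)$ and an open interval be given, and choose in that interval a fertile cell $I_0$, of generation $i_0$ say. Multiplying $g_n$ by a cutoff in $a$, we may assume that $g_n(a,z)=0$ for $a=0$ and for $a\ge n$, without changing the upper limit at any $a>0$.

\emph{Step 1: A Cantor set.} Put
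\[
\kappa=\sup_{r>0}\frac{|\Psi(r)-\Psi(0)|}{r^H},\qquad \delta=\frac{1-H}2,\qquad K_n=1+\kappa^{-1}\sup_{[0,\infty)\times I_0}g_n.
\]
The supremum defining $\kappa$ is positive and is attained. Choose $v_n\ge n$ such that $K_n2^{-\delta v_n}\le2^{-n}$. Next choose $i_0<i(1)<i(2)<\cdots$ increasing so fast that the following hold, with $j_n=m_{i(n)}$.
\begin{enumerate}
\item[(a)] We have $j_n\ge(n+1)v_n$, and the intervals $V_n=[j_n-v_n,j_n+v_n]$ are disjoint.
\item[(b)] For each cell $I\subset I_0$ of generation $i(n)$ there is $q(I)\le d_{i(n)}$ such that
\[
|f_{q(I)}(a)-g_n(a,z)/\kappa|\le1/n\quad\text{for all } a\ge0,\ z\in I.
\]
\end{enumerate}
Condition (b) can be met because $z\mapsto g_n(\cdot,z)$ is uniformly continuous on $I_0$, with compact range, in the supremum norm. For cells of all other generations put $q(I)=1$.

Starting from $I_0$, replace each retained cell $I$, of generation $i$ say, by exactly $N_i'$ of its fertile $q(I)$-children. Let $\mathcal C$ be the resulting Cantor set. Its uniform probability measure gives mass $2^{-n_i+o(n_i)}$ to each retained cell of generation $i$. An interval of length between $2^{-n_{i+1}}$ and $2^{-n_i}$ meets at most three such cells. Since $n_{i+1}/n_i\to1$, the mass distribution principle shows that $\mathcal C$ has dimension one.

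Fix $z\in\mathcal C$ and $a>0$. It remains to compute $L_\varphi^Y(a,z)$. Let $I^i$ be the retained cell of generation $i$ that contains $z$, and let $x_i$ be the left endpoint of $I^{i+1}$. Put
\[
k_n=2^{j_n}x_{i(n)},\qquad \tilde f_n=f_{q(I^{i(n)})},\qquad \theta_n=2^{j_n}z-k_n.
\]
Then $|\tilde f_n|\le K_n$. Also $\theta_n\to0$, because $n_{i+1}-m_i\to\infty$. Define $\tilde B_{j_nk_n}=B_{j_nk_n}-\varphi(j_n)\tilde f_n$ for all $n$, and $\tilde B_{jk}=B_{jk}$ for all other indices.

\emph{Step 2: The small coefficients.} Let $i\ge i_0$ and $n_i<j\le n_{i+1}$, so that $|2^jz-2^jx_i|\le1$. If $|2^jx_i-k|\le j^2$, the definition of a child gives
\[
\|\tilde B_{jk}\|_*\le2\sqrt{\varphi(j)}\,w(2^jz-k).
\]
Otherwise $\tilde B_{jk}=B_{jk}$ and $w(2^jz-k)\ge\sqrt j$, so \eqref{Eq:eta2} gives $\|\tilde B_{jk}\|_*\le Cw(2^jz-k)$. Lemma \ref{Lem:sum}, applied with the gauge $\sqrt\varphi$, shows that
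\[
\sum_{j,k}c_{jk}(z,h)\tilde B_{jk}(a)=o\big(h^H\varphi(s)\big),\qquad s=\log_2(1/h)\to\infty.
\]

\emph{Step 3: The large coefficients.} By Step 2, $L_\varphi^Y(a,z)=\limsup_{s\to\infty}|\sum_nT_n(s)|$, where
\[
T_n(s)=\frac{\varphi(j_n)}{\varphi(s)}\cdot\frac{\Psi(\theta_n+r)-\Psi(\theta_n)}{r^H}\,\tilde f_n(a),\qquad r=2^{j_n-s}.
\]
By \eqref{Eq:gauge} and $H\ge1-H$,
\[
|T_n(s)|\le CK_n(1+|j_n-s|)^{1/2}\min\{r^{1-H},r^{-H}\}\le CK_n2^{-\delta|j_n-s|}.
\]
So $|T_n(s)|\le C2^{-n}$ for $s\notin V_n$, and $T_n(s)\to0$ as $s\to\infty$ for each $n$. By dominated convergence, $\sum_{n:\,s\notin V_n}|T_n(s)|\to0$. Since the $V_n$ are disjoint,
\[
L_\varphi^Y(a,z)=\limsup_{n\to\infty}\,\sup_{s\in V_n}|T_n(s)|.
\]
By (a) and \eqref{Eq:gauge}, the first factor of $T_n$ tends to $1$ uniformly on $V_n$. The second factor differs from $(\Psi(r)-\Psi(0))/r^H$ by at most $C|\theta_n|$, and $r$ ranges over $[2^{-v_n},2^{v_n}]$. Hence $\sup_{V_n}|T_n|=(\kappa+o(1))|\tilde f_n(a)|$. By (b), the upper limit of this sequence is $\limsup_ng_n(a,z)$, whether finite or infinite.
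\end{proof}

\section{Singularities and Their Propagation}

As in \cite{W82, BM08, LX22}, we select singular characteristics with the measurable section theorem \cite[Theorem 37, p.~18]{D}. We use it in the following form. If $(\Omega,\mathscr G,\P)$ is complete and $E\in\mathscr B(\R)\otimes\mathscr G$ has a.s.\ nonempty sections, then there is a $\mathscr G$-measurable $Z$ with $(Z(\omega),\omega)\in E$ a.s.

Let $\bar u$ be the solution of \eqref{SWE} with the noise term removed. Our first theorem says that singularities appear as soon as the noise acts at all, and that a singularity located using only the past persists forever.

\begin{theorem}\label{Thm:sing}
The following statements hold for the solution of \eqref{SWE}.
\begin{enumerate}
\item[(i)] Let $t_0>0$. If $\sigma(\bar u)$ vanishes identically on $[0,t_0]\times\R$, then a.s.\ no characteristic has a singular time in $[0,t_0]$. Otherwise, there is an $\F_{t_0}$-measurable random variable $Z$ such that $L(t_0,Z)=\infty$ a.s. It can be chosen in any open interval on which $\sigma\circ u_0$ is not identically zero.
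\item[(ii)] Let $S$ be a finite stopping time and $Z$ a real $\F_S$-measurable random variable. Almost surely, for all $t\ge S$ simultaneously,
\[
L(t,Z)=\infty\ \Leftrightarrow\ L(S,Z)=\infty,\qquad\text{and}\qquad F(t,Z)=F(S,Z).
\]
\end{enumerate}
\end{theorem}

Theorem 4.3 of \cite{LX22} follows from the case $\sigma=1$, $b=u_0=v_0=0$. In the coordinates used there, $t=(\tau+\lambda)/\sqrt2$, $z=\sqrt2\lambda$ and $S=t_0=\tau_0/\sqrt2$.

\begin{proof}
(i). If $\sigma(\bar u)=0$ on the strip $[0,t_0]\times\R$, then $u=\bar u$ there by uniqueness. So $A=0$ for $t\le t_0$, and $L=0$ by \eqref{Eq:transfer}.

Suppose now that $\sigma(\bar u)$ does not vanish identically on the strip. On the event that $\sigma(u)$ does, the stochastic integrals in \eqref{Eq:mild} with $t\le t_0$ have zero quadratic variation, so they vanish a.s. Gronwall's lemma then gives $u=\bar u$ on the strip, which is a contradiction. Hence this event is null, and the open set $\{z:A(t_0,z)>0\}$ is a.s.\ nonempty. This set contains every $z$ with $\sigma(u_0(z))\ne0$. By Lemma \ref{Lem:Y}(ii) and \eqref{Eq:transfer}, it has a dense subset on which $F(t_0,z)>0$, and hence $L(t_0,z)=\infty$. By \eqref{Eq:DM}, $L(t_0,\cdot)$ can be computed from $M(t_0,\cdot)$, so it is $\mathscr B(\R)\otimes\F_{t_0}$-measurable outside a null set. The section theorem provides $Z$.

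(ii). By Proposition \ref{Prop:LIL}, a.s.\ for all $t\ge S$, the difference $D_h(t,Z)-D_h(S,Z)$ is $O(\sqrt{h^{2H}\log\log(1/h)})$. Both claims follow from the triangle inequality.
\end{proof}

It is natural to ask whether (ii) holds on all characteristics at once. It does not. In fact, the only restriction on $L(\cdot,z)$ is the one that comes from its definition as an upper limit. We assume that
\begin{equation}\label{Eq:ND}
\text{the zero sets of $\sigma$ and of $\sigma\circ u_0$ have empty interior.}
\end{equation}
This covers every $\sigma$ without zeros, and also the hyperbolic Anderson model $\sigma(u)=u$ with $u_0=1$. Some assumption is needed, since by \eqref{Eq:transfer} the function $L(\cdot,z)$ is constant on any interval where $A(\cdot,z)$ is constant.

\begin{lemma}\label{Lem:clock}
Under \eqref{Eq:ND}, almost surely $A(\cdot,z)$ is strictly increasing for every $z$.
\end{lemma}

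\begin{proof}
The set $Q$ of rational $y$ with $\sigma(u_0(y))\ne0$ is dense. Apply Proposition \ref{Prop:LIL} to the reflected solution $u(t,-x)$. It shows that a.s., for every $y\in Q$ and every $t>0$, there are arbitrarily small $h>0$ such that
\begin{equation}\label{Eq:nonconst}
u(t+h/2,\,y+t-h/2)\ne u(t,y+t).
\end{equation}
Suppose that $A(\cdot,z)$ is constant on $(t_1,t_2)$. On this interval the continuous function $t\mapsto u(t,z-t)$ takes values in the zero set of $\sigma$, so it is constant. This contradicts \eqref{Eq:nonconst} for any $y\in Q$ with $t=(z-y)/2\in(t_1,t_2)$.
\end{proof}

\begin{theorem}\label{Thm:all}
Assume \eqref{Eq:ND}, and let $\varphi$ be a gauge with $\varphi(x)=o(\sqrt x)$, for instance the LIL gauge $\varphi_0$. On a single event of probability one, the following are equivalent for every function $g:(0,\infty)\to[0,\infty]$.
\begin{enumerate}
\item[(a)] There is $z$ such that $L_\varphi(t,z)=g(t)$ for all $t>0$.
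\item[(b)] The function $g$ is the pointwise upper limit of a sequence of continuous real functions.
\item[(c)] The set of $z$ as in \textup{(a)} has Hausdorff dimension one in every nonempty open interval.
\end{enumerate}
On the same event, a set $G\subset(0,\infty)$ equals $\{t>0:L_\varphi(t,z)=\infty\}$ for some $z$ if and only if it is a $G_\delta$ set. In that case the set of such $z$ has dimension one in every nonempty open interval.
\end{theorem}

For example, there are characteristics that are singular only at time $1$, exactly during $[1,2]$, or exactly at the irrational times. No characteristic is singular exactly at the rational times.

\begin{proof}
Clearly (c) implies (a). Also (a) implies (b), because $L_\varphi(\cdot,z)$ is the upper limit of the continuous functions
\[
t\mapsto\sup_{2^{-n-1}\le h\le2^{-n}}\frac{|D_h(t,z)|}{h^H\varphi(\log_2(1/h))}.
\]
Suppose that $g=\limsup_n\gamma_n$ with $\gamma_n$ continuous. Taking positive parts and applying cutoffs, we may assume that $\gamma_n\ge0$ has compact support in $(0,n)$. Define
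\[
g_n(a,z)=\begin{cases}\gamma_n(t)&\text{if } a=A(t,z)\text{ with } 0\le t\le n,\\ 0&\text{if } a\ge A(n,z).\end{cases}
\]
By Lemma \ref{Lem:clock}, the map $(t,z)\mapsto(A(t,z),z)$ is a homeomorphism from $[0,n]\times\R$ onto $\{(a,z):0\le a\le A(n,z)\}$. So $g_n$ is well defined and continuous. Since $g_n(A(t,z),z)=\gamma_n(t)$ and $A(t,z)>0$ for all $t>0$, Proposition \ref{Prop:univ} and \eqref{Eq:transfer} give (c).

If $g=\limsup_n\gamma_n$ as in (b), then $\{g=\infty\}=\bigcap_m\bigcup_{n\ge m}\{\gamma_n>m\}$ is a $G_\delta$ set. Conversely, let $G=\bigcap_mO_m$, where the $O_m$ are open and decreasing. For each $m$ choose continuous functions $\chi_{m,l}$, $l\ge1$, with values in $[0,1]$ and vanishing outside $O_m$, such that at each point of $O_m$ at least one equals $1$ and only finitely many are nonzero. Arrange all the functions $m\chi_{m,l}$ in one sequence. Its upper limit is $\infty$ on $G$. At a point outside $G$ only finitely many terms are nonzero, so the upper limit is $0$. Now apply (c).
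\end{proof}

The condition $\varphi(x)=o(\sqrt x)$ is optimal. Any other gauge is asymptotic to a constant multiple of $\varphi_1$, and for $\varphi_1$ we have propagation without any measurability hypothesis.

\begin{theorem}\label{Thm:fast}
The following statements hold for the solution of \eqref{SWE}.
\begin{enumerate}
\item[(i)] Almost surely, for every $z$, the function $F(\cdot,z)$ is continuous and $F(\cdot,z)^2\le A(\cdot,z)$. Equality holds at all times for $z$ in a dense $G_\delta$ set.
\item[(ii)] Almost surely, for all $z$, $s$ and $\theta\in(0,1]$ such that $F(s,z)^2=\theta A(s,z)>0$, we have $F(t,z)>0$, and hence $L(t,z)=\infty$, whenever
\[
1-\theta<\frac{A(t,z)}{A(s,z)}<\frac1{1-\theta}.
\]
The upper bound is read as $\infty$ when $\theta=1$.
\item[(iii)] Both bounds in \textup{(ii)} are sharp. Suppose that $\inf|\sigma|>0$, $0<\theta<1$, and $\lambda=1-\theta$ or $\lambda=1/(1-\theta)$. Then a.s.\ there are $z,s,t$ such that
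\[
F(s,z)^2=\theta A(s,z)>0,\qquad A(t,z)=\lambda A(s,z),\qquad L(t,z)<\infty.
\]
\end{enumerate}
\end{theorem}

For additive noise, the range of times in (ii) is $(1-\theta)s<t<s/(1-\theta)$.

\begin{proof}
Part (i) follows from Lemma \ref{Lem:Y}(ii) and \eqref{Eq:transfer}. For distinct $a,a'>0$, let
\[
\vartheta(a,a')=1-\frac{a\wedge a'}{a\vee a'}.
\]
By \eqref{Eq:covY}, we can write
\begin{equation}\label{Eq:regress}
Y(a,\cdot)=\frac{a\wedge a'}{a'}\,Y(a',\cdot)+\sqrt{a\,\vartheta(a,a')}\,X,
\end{equation}
where $X$ is a standard fractional Brownian motion independent of $Y(a',\cdot)$.

(ii). By \eqref{Eq:regress} and \eqref{Eq:Baire}, a.s.\ for all $z$ and all rational $a,a'>0$,
\[
F^Y(a,z)\le\frac{a\wedge a'}{a'}\,F^Y(a',z)+\sqrt{a\,\vartheta(a,a')}.
\]
By continuity this holds for all $a,a'>0$. Take $a=A(s,z)$ and $a'=A(t,z)$. The left side equals $\sqrt{a\theta}$, and the hypothesis says that $\vartheta(a,a')<\theta$. Hence $F(t,z)=F^Y(a',z)>0$.

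(iii). Take $a=1$ and $a'=\lambda$ in \eqref{Eq:regress}, so that $\vartheta(a,a')=\theta$. By \eqref{Eq:Baire} and the section theorem, there is a random variable $Z$, measurable for the completed $\sigma$-field of $X$, with $F^X(Z)=1$. It is independent of $Y(\lambda,\cdot)$, so $L^Y(\lambda,Z)=\sqrt\lambda$ a.s.\ by \eqref{Eq:fBm}. In particular $F^Y(\lambda,Z)=0$, and \eqref{Eq:regress} gives $F^Y(1,Z)=\sqrt\theta$. Since $\inf|\sigma|>0$, there are $s$ and $t$ with $A(s,Z)=1$ and $A(t,Z)=\lambda$. The claim follows from \eqref{Eq:transfer}.
\end{proof}

\section{Absence of Propagation in Higher Dimensions}

In this section $d\ge2$, $0<\beta<2$ and $H=1-\beta/2$. We let $u$ be the continuous solution of $\partial_t^2u-\Delta u=\dot W$ on $[0,\infty)\times\R^d$ with zero initial data, where $\dot W$ has covariance \eqref{Eq:Riesz}, now also when $\beta=1$. By \cite{D99}, $u$ is a centered Gaussian field, and for $p=(t,x)$ and $p'=(t',x')$,
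\begin{equation}\label{Eq:covd}
\E[u(p)u(p')]=C\int_0^\infty ds\int_{\R^d}\Gamma_p(s,\xi)\overline{\Gamma_{p'}(s,\xi)}\,\frac{d\xi}{|\xi|^{d-\beta}},\qquad
\Gamma_p(s,\xi)=e^{-i\xi\cdot x}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|}.
\end{equation}
We allow increments in all directions, and call $p$ \emph{singular} if
\[
\limsup_{q\to p}\frac{|u(q)-u(p)|}{\sqrt{|q-p|^{2H}\log\log(1/|q-p|)}}=\infty.
\]
The exact uniform modulus of continuity in \cite[Theorem 3.1]{LX19} and the argument for \eqref{Eq:Baire} show that singular points are a.s.\ dense. In dimension one they fill half-lines, by Theorem \ref{Thm:sing}. Here they do not fill even a segment, however it is chosen.

\begin{theorem}\label{Thm:high}
Let $d\ge2$. Almost surely, every line in $\R^{1+d}$ meets the set of singular points in a set of length zero.
\end{theorem}

The reason is that increments decorrelate in every direction, including along light rays.

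\begin{lemma}\label{Lem:decor}
Let $K\subset[0,\infty)\times\R^d$ be compact and $\alpha=\min\{\beta,1/4\}$. If $0<h\le3$ and $p,q,p',q'\in K$ satisfy $|p-q|\le h$ and $|p'-q'|\le h$, then
\[
\big|\E[(u(q)-u(p))(u(q')-u(p'))]\big|\le Ch^{2H}(1+|p-p'|/h)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $t_*$ be the smallest of the four time coordinates, and express the covariance by \eqref{Eq:covd}. Times $s>t_*+h$ do not contribute. We have $|\Gamma_q-\Gamma_p|\le2\min\{h,1/|\xi|\}$, and likewise for $p',q'$. So the times in $[t_*,t_*+h]$ contribute at most $Ch^{1+2H}$. This is within the claimed bound, since $K$ is bounded.

Let $s<t_*$. We use polar coordinates, the symmetry $e\mapsto-e$ of the sphere, and the identity $\int_0^\infty(1-\cos ry)r^{-1-2H}dr=C|y|^{2H}$. They show that the inner integral in \eqref{Eq:covd} is a constant multiple of
\[
\int_{S^{d-1}}\Big(|t+t'-2s+e\cdot(x-x')|^{2H}-|t-t'+e\cdot(x-x')|^{2H}\Big)de.
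\]
A mixed second difference of $|y|^{2H}$ with steps at most $\sqrt2h$ is bounded by $Ch^{2H}(1+|y|/h)^{-\beta}$. This is immediate for $|y|\le6h$, and follows from the second derivative otherwise. Note also that $t+t'-2s\ge|t-t'|$. It therefore suffices to show that, for $\tau\in\R$ and $v\in\R^d$,
\[
\int_{S^{d-1}}(1+|\tau+e\cdot v|)^{-\alpha}de\le C(1+|\tau|+|v|)^{-\alpha}.
\]
This is clear if $|\tau|\ge2|v|$ or $|v|\le1$. In the remaining case we use $d\ge2$. The image of the surface measure under $e\mapsto e\cdot v/|v|$ has density at most $C(1-y^2)^{-1/2}$ on $(-1,1)$. So the integral is at most
\[
C|v|^{-\alpha}\int_{-1}^1\big|y+\tau/|v|\big|^{-\alpha}(1-y^2)^{-1/2}dy\le C|v|^{-\alpha},
\]
by H\"older's inequality with exponents $3$ and $3/2$.
\end{proof}

We will use the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}. If $\Phi$ is the supremum of a bounded separable centered Gaussian family with variances at most $\varsigma^2$, then $\P(\Phi>\E\Phi+y)\le e^{-y^2/(2\varsigma^2)}$ for $y>0$.

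\begin{proof}[Proof of Theorem \ref{Thm:high}]
It suffices to treat all unit segments $\gamma:[0,1]\to K$, parametrized by length, in a fixed compact box $K\subset[0,\infty)\times\R^d$. For $n\ge3$ put $h=2^{-n}$, $m=\lceil\log n\rceil$ and
\[
O_n(p)=h^{-H}\sup_{|q-p|\le3h}|u(q)-u(p)|,\qquad
\Phi_n(\gamma)=\Big(h\sum_{i=1}^{2^n}O_n(\gamma(ih))^m\Big)^{1/m}.
\]
Lemma \ref{Lem:decor}, applied in a neighborhood of $K$, gives $\|u(q)-u(p)\|_2\le C|q-p|^H$. Dudley's entropy bound then gives $\E O_n(p)\le C$, and the Borell--TIS inequality gives $\|O_n(p)\|_m\le C\sqrt m$. Hence $\E\Phi_n(\gamma)\le C\sqrt m$.

By duality, $\Phi_n(\gamma)$ is the supremum of the Gaussian variables
\[
V=h\sum_i\lambda_iU_i,\qquad U_i=h^{-H}\big(u(q_i)-u(\gamma(ih))\big),
\]
over all $q_i$ with $|q_i-\gamma(ih)|\le3h$ and all $\lambda_i$ with $h\sum_i|\lambda_i|^{m/(m-1)}\le1$. For such a $V\ne0$, let $\zeta=V/\|V\|_2$. We have $|\E[U_i\zeta]|\le C$. For a suitable choice of signs, the Cauchy--Schwarz inequality and Lemma \ref{Lem:decor} give
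\[
h\sum_i|\E[U_i\zeta]|\le\Big\|h\sum_i\pm U_i\Big\|_2\le C\Big(h^2\sum_{i,i'}(1+|i-i'|)^{-\alpha}\Big)^{1/2}\le Ch^{\alpha/2}.
\]
By H\"older's inequality,
\[
\|V\|_2=\E[V\zeta]\le\Big(h\sum_i|\E[U_i\zeta]|^m\Big)^{1/m}\le Ch^{\alpha/(2m)}.
\]
The Borell--TIS inequality now yields constants $C_1$ and $c$, independent of $n$ and $\gamma$, such that
\begin{equation}\label{Eq:conc}
\P\big(\Phi_n(\gamma)>C_1\sqrt m\big)\le\exp\big(-c\,2^{\alpha n/m}\big).
\end{equation}

Choose a family $\mathcal N_n$ of at most $C2^{2(d+1)n}$ unit segments in $K$ such that every unit segment in $K$ is uniformly within $h$ of one of them. The bound \eqref{Eq:conc} remains summable after multiplication by this cardinality. So, almost surely, $\Phi_n(\gamma')\le C_1\sqrt m$ for all large $n$ and all $\gamma'\in\mathcal N_n$. By Markov's inequality, the proportion of indices $i$ with $O_n(\gamma'(ih))>C_1\exp(2)\sqrt m$ is then at most $\exp(-2m)\le n^{-2}$.

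On this event, let $\gamma$ be any unit segment in $K$, and take $\gamma'\in\mathcal N_n$ within $h$ of it. For $(i-1)h<y\le ih$, we have
\[
\sup_{|q-\gamma(y)|\le h}|u(q)-u(\gamma(y))|\le2h^HO_n(\gamma'(ih)).
\]
For large $n$, the left side is thus at most $C2^{-nH}\sqrt{\log n}$ outside a set of $y$ of Lebesgue measure at most $n^{-2}$. By the Borel--Cantelli lemma on $[0,1]$, almost every $y$ satisfies this bound for all large $n$. For such $y$, the point $\gamma(y)$ is not singular.
\end{proof}

\end{document}
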